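\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prd,floatfix]{revtex4-2}
\usepackage{bm,booktabs,amsthm,hyperref}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cW}{\mathcal W}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\hc}{\text{h.c.}}

\begin{document}

\title{Leptonic Directions for Arbitrary Flavor Groups:\\
UV Mediators and Alignment-Independent Phenomenology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Heavy mediators coupled to leptons have been classified for a few discrete
flavor groups, each in one fixed flavor basis. We carry out the classification
for every group under which the lepton doublets form an irreducible triplet.
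The mediators that generate the left-handed four-lepton operator fall into
twenty types, and we give their tree-level matching in closed form. Except for
triplets, the gauge representation and the size of the multiplet fix the result
up to a change of basis. Sum rules then yield lower limits of 1.0 to 4.7~TeV on
mass over coupling that hold for every group and every orientation of the
charged-lepton mass basis. We also determine exactly which mediators can evade
$\mu\to3e$, $\tau\to3\ell$ and muonium conversion simultaneously at tree level.
For those that cannot, absence of the decays implies an explicit minimum
muonium amplitude. Applied to $A_4$ and $A_5$, the results show that previously
reported $|\Delta L_\alpha|=1$ limits do not hold for symmetric vector
multiplets.
\end{abstract}

\maketitle

\section{Introduction}

If new particles lie well above the weak scale, their effects are described by
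the Standard Model Effective Field Theory (SMEFT)~\cite{Warsaw}. Most of its
dimension-6 parameters carry flavor, and data require them to be highly
structured if the new scale is near a TeV. A flavor symmetry supplies such a
structure. Since all tree-level mediators are known~\cite{deBlas}, one can
impose the symmetry on them and ask which combinations of operators, or
\emph{directions}, a single multiplet generates.

This was done for $U(3)^5$ in Ref.~\cite{Greljo}. Palavri\'c~\cite{Palavric}
treated the leptonic groups $A_4$, $A_5$ and $S_4$ and derived limits from
precision data and charged lepton flavor violation (cLFV). Later work covers
mediators and operator bases for modular $A_4$~\cite{Moreno,Kang}, selection
rules from residual Abelian groups~\cite{Calibbi}, and gauged $SU(2)$ lepton
flavor~\cite{Darme}.

Two limitations remain. First, the mediators have been classified one group at
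a time, whereas infinitely many finite groups have triplets. Second, the limits
of Ref.~\cite{Palavric} identify a particular basis of the triplet with
$(e,\mu,\tau)$. The symmetry does not fix this \emph{alignment}. It is set by
the Yukawa couplings, which break the symmetry.

Here we remove both limitations. Theorem~\ref{th:list} lists the flavor tensors
for all groups, finite or continuous, with the doublets $\ell$ in an irreducible
triplet. Eqs.~\eqref{eq:LEP} and \eqref{eq:dbar} give limits valid for all
alignments. Theorem~\ref{th:lfv} decides when cLFV can be hidden from existing
searches.

The group theory has a close precedent. The quartic coupling of
three-Higgs-doublet models has the same index structure as the four-lepton
coefficient. Its finite symmetry groups were classified in Ref.~\cite{IV}, and
the associated splittings of the adjoint space appear in Ref.~\cite{VI}. The
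invariants in Eq.~\eqref{eq:CS} below are the counterparts of the $A_4$ and
$\Delta(54)$ potentials of those papers. What we add is the list of mediators,
their matching, and the alignment-independent results. Our proof does not use
a classification of the subgroups of $SU(3)$.

As in Ref.~\cite{Palavric}, we take one multiplet at a time, keep only its
couplings to leptons, and neglect symmetry breaking in its mass and couplings.
The four fields that generate
$[\cO_{\ell\ell}]_{ijkl}=(\bar\ell_i\gamma^\mu\ell_j)(\bar\ell_k\gamma_\mu\ell_l)$
are shown in Tab.~\ref{tab:fields}. The other nine leptonic mediators need only
brief comments.

Section~\ref{sec:groups} derives the flavor tensors, Sec.~\ref{sec:pheno} gives
the matching and the phenomenology, and Sec.~\ref{sec:concl} concludes.

\begin{table}[t]
\centering
\begin{tabular}{ccc}
\toprule
Field & $-\cL_{\rm UV}\supset$ & $M^2\,C$\\
\midrule
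$\cS_1\sim(\bm1,\bm1)_1$ & $[y_r]_{ij}\,\cS_{1r}^\dagger\bar\ell_i i\sigma_2\ell_j^c+\hc$ & $y^2P_A$\\
$\Xi_1\sim(\bm1,\bm3)_1$ & $[y_r]_{ij}\,\Xi_{1r}^{a\dagger}\bar\ell_i\sigma^a i\sigma_2\ell_j^c+\hc$ & $y^2P$\\
$\cB\sim(\bm1,\bm1)_0$ & $g[T_r]_{ij}\,\cB_r^\mu\bar\ell_i\gamma_\mu\ell_j$ & $-\frac{g^2}{2}\Omega$\\
$\cW\sim(\bm1,\bm3)_0$ & $\frac g2[T_r]_{ij}\,\cW_r^{a\mu}\bar\ell_i\sigma^a\gamma_\mu\ell_j$ & $\frac{g^2}{8}(1-2F)\Omega$\\
\bottomrule
\end{tabular}
\caption{Mediators that generate $\cO_{\ell\ell}$. The last column is the
matching of Ref.~\cite{deBlas} in the notation of Sec.~\ref{sec:match}.}
\label{tab:fields}
\end{table}

\section{Flavor symmetries and flavor tensors}
\label{sec:groups}

\subsection{Overview of the group properties}

Let the flavor group act unitarily and irreducibly on $V=\mathbb C^3$. We need
its invariant subspaces in $\Sym^2V$, in $\Lambda^2V$ and in the Hermitian
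matrices. These do not change if we adjoin all overall phases and take the
closure. We call the resulting group $G\subset U(3)$, and write $\bar G$ for $G$
modulo phases.

Label a basis by $j\in\mathbb Z_3$, put $\omega=e^{2\pi i/3}$ and
$E_{jk}=\ket j\bra k$, and define
\begin{equation}
X\ket j=\ket{j+1},\qquad Z\ket j=\omega^j\ket j .
\end{equation}
An orthonormal basis of $\Sym^2V$ consists of the states $\ket{jj}$ and
$\ket{\hat\jmath}=(\ket{j{+}1,j{-}1}+\ket{j{-}1,j{+}1})/\sqrt2$. They span
subspaces $D$ and $O$, with projectors $P_D$ and $P_O$. We also use
\begin{equation}
\begin{aligned}
\ket{\Phi_q}&=\tfrac1{\sqrt3}\textstyle\sum_j\omega^{qj}\ket{jj},&
Q&=\textstyle\sum_j\ket{jj}\bra{j{+}1,j{+}1},\\
\Gamma_3&=P_D-P_O,&
\Gamma_+&=\textstyle\sum_j\ket{jj}\bra{\hat\jmath}.
\end{aligned}
\end{equation}
With $\Gamma_+=(\Gamma_1+i\Gamma_2)/2$, the Hermitian operators $\Gamma_a$ obey
the Pauli algebra on $\Sym^2V$. Each unit vector $\bm n$ thus defines a
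rank-three projector $P_{\bm n}=(1+\bm n\cdot\bm\Gamma)/2$.

Four of these projectors are copies of $P_D$. For $c=0,1,2$, consider the
orthonormal basis $\ket{u_q}=\sum_j\omega^{qj+cj^2}\ket j/\sqrt3$. The states
$\ket{u_qu_q}$ span the same space as the states
$\ket{jj}+\sqrt2\,\omega^{2c}\ket{\hat\jmath}$. So the projector $P_D$ of that
basis is $P_{\bm m_c}$, where
\begin{equation}\label{eq:tetra}
\bm m_c=\Big(\tfrac{2\sqrt2}{3}\cos\tfrac{4\pi c}{3},\,
\tfrac{2\sqrt2}{3}\sin\tfrac{4\pi c}{3},\,-\tfrac13\Big).
\end{equation}
Together with $\bm m_3=(0,0,1)$, these vectors form a regular tetrahedron. The
basis with $c=0$ diagonalizes $X$, and we denote it by $\ket{f_q}$.

\begin{lemma}\label{lem}
If $\Sym^2V$ is reducible, then in some orthonormal basis at least one of the
following holds.
\begin{itemize}
\item[(R)] $\bar G$ is one of the rotation groups $A_4$, $S_4$, $A_5$, $SO(3)$.
\item[(H)] $G$ contains $X$ and $Z$.
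\item[(M)] $G$ is monomial and contains $X$. Its diagonal subgroup acts with
six distinct characters on the $E_{jk}$, $j\ne k$, and with six distinct
characters on $\Sym^2V$.
\end{itemize}
\end{lemma}

\begin{proof}
Irreducibility forbids an invariant point or line in the projective plane or its
dual. A nonempty invariant set of at most three points therefore has exactly
three. The sum of their projectors commutes with $G$ and so equals $1$. The
points then form an orthonormal frame, in which $G$ is monomial.

Taking an orthogonal complement if necessary, choose an invariant subspace
$W\subset\Sym^2V$ of dimension 1, 2 or 3.

If $\dim W=1$, it is spanned by a symmetric matrix $y$, and $yy^\dagger$
commutes with $G$. The Takagi factorization gives a basis with $y\propto1$, so
$G\subset U(1)\times SO(3)$. The closed subgroups of $SO(3)$ without an invariant
axis are those in (R).

If $\dim W=2$, it is a pencil of conics. A common line would be invariant, so by
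B\'ezout's theorem there are one to four base points. If there are four, no
three are collinear, and the three diagonal points of the quadrangle form an
invariant set. In every case $G$ is monomial.

If $\dim W=3$, then $\Lambda^3W$ is an invariant line in $\Lambda^3(\Sym^2V)$.
Under $SU(3)$ this space is
$\bm{10}\oplus\overline{\bm{10}}=\Sym^3V\oplus\Sym^3V^*$, so $G$ preserves a
plane cubic. The singular locus of a singular cubic is a line or at most three
points, and then $G$ is monomial. For a smooth cubic we use a classical
fact~\cite{AD}: its projective automorphism group has a normal subgroup
$N\cong\mathbb Z_3^2$ with cyclic quotient, and in Hesse coordinates $N$ is
generated by $X$ and $Z$. The intersection $\bar G\cap N$ is nontrivial, because
a cyclic group fixes a point. If it has order three, $G$ permutes the three
eigenlines of its generator and is monomial. If it has order nine, $G$ contains
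unitary matrices with $AB=\omega BA$. Up to phases these are $Z$ and $X$ in a
suitably phased eigenbasis of $A$, which gives (H).

It remains to treat monomial $G$. It permutes the axes transitively, so after
rephasing the basis it contains $X$. Let $\chi_j$ be the characters of its
diagonal subgroup on the axes. If all were equal, we would have
$\bar G\subset S_3$, and an eigenline of $X$ would have an orbit of at most two
points. Since $X$ permutes the $\chi_j$ cyclically, they are pairwise distinct.
Hence (M) can fail only if $\chi_j^2=\chi_{j+1}\chi_{j-1}$ or
$\chi_j^2=\chi_{j+1}^2$, and either relation then holds for all $j$.

In the first case $\chi_{j+1}/\chi_j$ is independent of $j$ and has order three,
so $Z\in G$. In the second, the diagonal subgroup consists of all sign matrices
times phases. With $X$ it generates a subgroup $A_4$ of index at most two in
$\bar G$. The only $A_4$-invariant lines in $\Sym^2V$ are the three $\Phi_q$.
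They are permuted by $\bar G/A_4$, so one is fixed, and (R) holds.
\end{proof}

\subsection{Extraction of flavor tensors}

A scalar multiplet is a complex irrep of dimension $d$. Its matrices $y_r$ span
an irreducible subspace of $\Lambda^2V$ for $\cS_1$, and of $\Sym^2V$ for
$\Xi_1$. A vector multiplet is a \emph{real} irrep of dimension $d$, so a complex
field counts twice. Its $T_r$ span a real irreducible subspace of the Hermitian
matrices. By Schur's lemma the components have a common mass $M$, and we may
normalize
\begin{equation}\label{eq:norm}
\Tr\,y_r^\dagger y_s=y^2\delta_{rs},\qquad \Tr\,T_rT_s=\delta_{rs}.
\end{equation}

Let $\mathfrak h$ and $\mathfrak h'$ be the traceless Hermitian matrices that are
diagonal in the bases $\ket j$ and $\ket{f_q}$, respectively. Let
$\mathfrak t_\alpha$ be the real span of the three matrices
$e^{i\alpha}E_{j,j+1}+\hc$

\begin{theorem}\label{th:list}
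For any flavor group acting irreducibly on $\ell$, the flavor tensors of an
irreducible multiplet $\cS_1$, $\Xi_1$, $\cB$ or $\cW$ span, in some orthonormal
basis, one of the subspaces in Tab.~\ref{tab:dir}. Every entry is realized by a
finite group.
\end{theorem}

We prove this separately for scalars and vectors. In case (R) we use a real
basis in which the subgroup $A_4$ is generated by $X$ and the sign matrices.

\textbf{Scalars.} The space $\Lambda^2V\cong V^*\otimes\det$ is irreducible, which
settles $\cS_1$. For $\Xi_1$, either $d=6$ or Lemma~\ref{lem} applies.

In case (R), $\Sym^2V$ splits as $\Phi_0\oplus\Phi_0^\perp$ for $SO(3)$ and $A_5$.
It splits as $\Phi_0\oplus\langle\Phi_1,\Phi_2\rangle\oplus O$ for $S_4$, and as
$\Phi_0\oplus\Phi_1\oplus\Phi_2\oplus O$ for $A_4$. The summands are inequivalent,
and the basis change $Z$ permutes the $\Phi_q$.

In case (M), an invariant subspace is spanned by basis states and is stable
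under $X$. The proper ones are $D$ and $O$, that is, $\bm n=\pm\bm m_3$.

In case (H), $X$ and $Z$ act by the same irreducible matrices on the $\ket{jj}$
and on the $\ket{\hat\jmath}$. Their commutant is spanned by $1$ and the
$\Gamma_a$. Every proper invariant subspace is therefore the range of some
$P_{\bm n}$, and for $\Delta(27)=\langle X,Z\rangle$ every $\bm n$ occurs.

\textbf{Vectors.} The identity is the only invariant matrix up to scale, so every
other irreducible subspace is traceless. Partial transposition identifies the
commutants of $G$ on $V\otimes V$ and on $V\otimes V^*$. If $\Sym^2V$ is
irreducible, both have dimension two, and the traceless matrices form one irrep
with $d=8$. Otherwise we use Lemma~\ref{lem}.

In case (R), the traceless matrices split into $\mathfrak t_{\pi/2}$ and the real
symmetric ones for $SO(3)$ and $A_5$. For $S_4$ they split into the inequivalent
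pieces $\mathfrak h\oplus\mathfrak t_0\oplus\mathfrak t_{\pi/2}$. For $A_4$ the two
triplets are equivalent and of real type, so the irreducible subspaces are
$\mathfrak h$ and all the $\mathfrak t_\alpha$.

In case (M), the six $E_{jk}$ have distinct nontrivial characters. They are
permuted transitively by $X$ and Hermitian conjugation. The irreducible
subspaces are $\mathfrak h$ and $\mathfrak h^\perp$.

In case (H), the eight matrices $X^aZ^b\ne1$ carry distinct characters under
conjugation by $X$ and $Z$. Pairing each with its adjoint gives four real planes,
and every invariant subspace is a sum of some of them. Each plane is a copy of
$\mathfrak h$, so one, three or four planes give $d=2$, $6$ or $8$. Two different
planes have generators with $AB=\omega BA$, so a basis change turns their sum into
$\mathfrak h\oplus\mathfrak h'$. This sum is irreducible under $\Sigma(36\times3)$,
generated by $X$, $Z$ and the Fourier matrix, because the latter permutes
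$Z^{\pm1},X^{\pm1}$ cyclically.

Finally, $T_7$ belongs to case (M), and $\Sigma(168)$ has an irreducible sextet
and octet~\cite{LNR}. This completes the proof.

\textbf{Fermions and remaining fields.} By Schur's lemma the couplings of $N$,
$E$, $\Sigma$ and $\Sigma_1$ are proportional to unitary matrices. Their
flavor-universal directions~\cite{Greljo,Palavric} thus hold for every $G$.

Suppose, as in Ref.~\cite{Palavric}, that the right-handed leptons $e_j$ are in
one-dimensional irreps. Then $\cS_2$, $\Delta_1$ and $\Delta_3$ are restricted
only by Abelian charge conservation. The fields $\varphi$ and $\cL_3$ are
triplets with one coupling for each compatible $e_j$. If exactly one $e_j$ is
compatible, they generate $\sum_i[\cO_{\ell e}]_{iijj}$. A coupling of $\cB$ to
the $e_j$ requires $d\le2$, and we set it to zero.

\begin{table*}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{7pt}
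\begin{tabular}{ccccccccc}
\toprule
Field & $d$ & Span of the flavor tensors & Example groups & $c_A$ & $s$ & $a$ & $z$ & $w$\\
\midrule
$\cS_1$ & $3$ & $\Lambda^2V$ & all & $1$ & $0$ & $0$ & $0$ & $0$\\
\midrule
$\Xi_1$ & $1$ & $\Phi_0$ & $A_4,S_4,A_5$ & $0$ & $1/6$ & $1/6$ & $1/3$ & $0$\\
 & $2$ & $\langle\Phi_1,\Phi_2\rangle$ & $S_4$ & $0$ & $1/3$ & $1/3$ & $-1/3$ & $0$\\
 & $3_{\bm n}$ & range of $P_{\bm n}$ & $\Delta(27)$ & $0$ & $1/2$ & $n_3/2$ & $0$ & $(n_1-in_2)/2$\\
 & $5$ & $\Phi_0^\perp$ & $A_5$ & $0$ & $5/6$ & $-1/6$ & $-1/3$ & $0$\\
 & $6$ & $\Sym^2V$ & $\Sigma(168)$ & $0$ & $1$ & $0$ & $0$ & $0$\\
\midrule
$\cB,\cW$ & $1$ & identity & all & $1/3$ & $1/3$ & $0$ & $0$ & $0$\\
 & $2$ & $\mathfrak h$ & $A_4,S_4,T_7$ & $-1/3$ & $1/6$ & $1/2$ & $0$ & $0$\\
 & $3_\alpha$ & $\mathfrak t_\alpha$ & $A_4$ & $-1/2$ & $1/4$ & $-1/4$ & $e^{2i\alpha}/2$ & $0$\\
 & $4$ & $\mathfrak h\oplus\mathfrak h'$ & $\Sigma(36\times3)$ & $-2/3$ & $1/3$ & $1/3$ & $0$ & $\sqrt2/3$\\
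 & $5$ & real symmetric, traceless & $A_5$ & $-5/6$ & $5/12$ & $1/4$ & $1/2$ & $0$\\
 & $6$ & $\mathfrak h^\perp$ (zero diagonal) & $T_7$ & $-1$ & $1/2$ & $-1/2$ & $0$ & $0$\\
 & $8$ & all traceless & $\Sigma(168)$ & $-4/3$ & $2/3$ & $0$ & $0$ & $0$\\
\bottomrule
\end{tabular}
\caption{The twenty types of four-lepton direction and their coefficients in
Eq.~\eqref{eq:L}. Scalar entries are in units of $y^2/M^2$. Vector entries are
those of $\Omega$. For $\cB$, multiply them by $-g^2/(2M^2)$. For $\cW$, multiply
$c_A$ by $3g^2/(8M^2)$ and the others by $-g^2/(8M^2)$.}
\label{tab:dir}
\end{table*}

\section{Leptonic directions and phenomenology}
\label{sec:pheno}

\subsection{SMEFT matching}
\label{sec:match}

Write $\cL=\sum C_{ijkl}[\cO_{\ell\ell}]_{ijkl}$, with all indices summed and
$C_{ijkl}=C_{klij}$. Then $\bra{ik}C\ket{jl}=C_{ijkl}$ defines a Hermitian
operator on $V\otimes V$ that commutes with the swap $F$. Invariance under $G$
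gives $C=c_AP_A+S$, where $P_A=(1-F)/2$ and $S$ acts on $\Sym^2V$. The
decompositions found above show that, in the basis of Lemma~\ref{lem},
\begin{equation}\label{eq:CS}
S=s+a\,\Gamma_3+(zQ+w\,\Gamma_++\hc),\qquad zw=0 .
\end{equation}
In terms of $\cO_{ijkl}\equiv[\cO_{\ell\ell}]_{ijkl}$ this reads
\begin{align}\label{eq:L}
\cL={}&\sum_{i,j}\Big[\tfrac{s-a+c_A}{2}\,\cO_{iijj}
+\tfrac{s-a-c_A}{2}\,\cO_{ijji}\Big]+2a\sum_j\cO_{jjjj}\nonumber\\
&+\sum_j\Big[z\,\cO_{j,j+1,j,j+1}+\sqrt2\,w\,\cO_{j,j+1,j,j-1}+\hc\Big].
\end{align}

\textbf{Scalars.} The tree-level result is
$C_{ijkl}=\sum_r[y_r]_{ik}[y_r]_{jl}^*/M^2$~\cite{deBlas}. By
Eq.~\eqref{eq:norm}, $C$ is $y^2/M^2$ times the projector $P$ onto the span of the
$y_r$. The scalar entries of Tab.~\ref{tab:dir} follow from
$P_{\Phi_0}=(P_D+Q+Q^\dagger)/3$ and the definition of $P_{\bm n}$.

\textbf{Vectors.} The matching in Tab.~\ref{tab:fields} depends only on
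$\Omega=\sum_rT_r\otimes T_r$. Summing over an orthonormal basis of each subspace
gives
\begin{align}
\Omega_1&=\tfrac13,\qquad \Omega_2=P_D-\tfrac13,\qquad \Omega_8=F-\tfrac13,\nonumber\\
\Omega_{3,\alpha}&=\tfrac12\big(F-P_D+e^{2i\alpha}Q+e^{-2i\alpha}Q^\dagger\big),\nonumber\\
\Omega_4&=P_D+P_{\bm m_0}-\tfrac23,
\end{align}
together with $\Omega_5=\Omega_8-\Omega_{3,\pi/2}$ and
$\Omega_6=\Omega_8-\Omega_2$. Setting $F=\pm1$ yields the remaining entries.

\textbf{Comparison with earlier results.} Up to normalization, Tab.~\ref{tab:dir}
contains the scalar directions and the $S_4$ vector directions of
Ref.~\cite{Palavric}. It adds the antisymmetric vector triplet of $S_4$. It also
shows that the two vector triplets of $A_4$ are the points $\alpha=0,\pi/2$ of a
continuous family.

For the non-universal vectors of $A_4$ and $A_5$ our matching differs from that of
Ref.~\cite{Palavric}. For example, $\cW\sim\bm1'$ is listed there as generating
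$\cO_{1233}$ and $\cO_{1212}$, in the basis where the $A_4$ generator is
$T=\mathrm{diag}(1,\omega,\omega^2)$. Neither operator is invariant under $T$.
They arise from symmetrizing a non-Hermitian flavor tensor, which keeps only one
of the two real components of the complex field. The full field is our $d=2$.

In that basis $T$ is also a symmetry of the diagonal Yukawa couplings. This is
lepton triality~\cite{FHLM,Ma,Calibbi}. It forbids $\mu\to3e$, $\mu\to e\gamma$,
$\tau\to e\mu^+\mu^-$ and $\tau\to\mu e^+e^-$ to all orders. In the $A_5$ basis of
Ref.~\cite{Palavric}, a $\mathbb Z_5$ does the same. The $|\Delta L_\alpha|=1$
limits in Figs.~2 and~3 of that paper therefore do not apply to symmetric
multiplets.

Part of this conclusion holds in any basis. Without the lepton Yukawa couplings,
matching and running respect $G$ at every loop order. By Schur's lemma, operators
with a single $\bar\ell\ell$ bilinear are then universal in its flavor. Penguin
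diagrams can violate flavor only through the lepton Yukawa couplings or masses.

\subsection{Phenomenology}

From now on $i,j,k,l$ label the mass eigenstates $e,\mu,\tau$, which form an
arbitrary orthonormal basis of $V$. We write $S_{ik,jl}$ for the matrix elements
of $S$ between normalized symmetric states. By the Fierz identity, processes with
four charged leptons depend only on $S$.

The partial trace of $S$ over one factor of $V$ commutes with $G$. Its trace is
$6s$, so it equals $2s$ times the identity. In every alignment, therefore,
\begin{align}
S_{ii,ii}+\tfrac12S_{ij,ij}+\tfrac12S_{ik,ik}&=2s,\label{eq:sr1}\\
S_{ii,ij}+S_{ij,jj}+\tfrac1{\sqrt2}S_{ik,jk}&=0,\label{eq:sr2}
\end{align}
for distinct $i,j,k$. We work at tree level, with $v=246$~GeV.

\subsubsection{Low-energy observables}

\textbf{Lepton pair production.} The coefficient of
$(\bar e_L\gamma^\mu e_L)(\bar f_L\gamma_\mu f_L)$ is $S_{ee,ee}$ for $f=e$ and
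$2S_{ef,ef}$ otherwise. The LEP convention writes it as
$\pm4\pi/[(1+\delta_{ef})\Lambda_f^2]$, so $|S_{ef,ef}|=2\pi/\Lambda_f^2$. For the
less constrained sign, the 95\% CL limits are $\Lambda_e>8.0$~TeV,
$\Lambda_\mu>9.8$~TeV and $\Lambda_\tau>9.1$~TeV~\cite{LEP}. Imposing all three in
Eq.~\eqref{eq:sr1} gives
\begin{equation}\label{eq:LEP}
|s|\le\pi\Big(\frac1{\Lambda_e^2}+\frac1{2\Lambda_\mu^2}
+\frac1{2\Lambda_\tau^2}\Big)<(3.44~\text{TeV})^{-2}.
\end{equation}
We neglect here the shift of the Fermi constant. It is limited to the per-mille
level (see below), well under the precision of these measurements.

\textbf{Leptonic decays.} To first order, the Fermi constant measured in
$\ell_j\to\ell_i\nu\bar\nu$ has the relative shift $\delta_{ij}=-v^2C_{ijji}$. The
individual shifts depend on the alignment, but their mean
$\bar\delta=(\delta_{e\mu}+\delta_{e\tau}+\delta_{\mu\tau})/3$ can be bounded.

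For $\Xi_1$, we have $C_{ijji}=S_{ij,ij}/2$. Moreover
$\sum_{i<j}P_{ij,ij}=d-\sum_iP_{ii,ii}\ge d-3$.

For traceless vectors, put $p=\sum_{r,i}[T_r]_{ii}^2$. This is the trace of the
product of two projectors, one onto the span of the $T_r$ and one onto the plane
of diagonal traceless matrices. Hence $0\le p\le2$. Summing over $r$ and $i<j$,
\begin{equation}
\sum|[T_r]_{ij}|^2=\frac{d-p}2,\qquad
\sum[T_r]_{ii}[T_r]_{jj}=-\frac p2 .
\end{equation}
In units of $v^2y^2/M^2$ or $v^2g^2/M^2$, Tab.~\ref{tab:fields} then gives
\begin{equation}\label{eq:dbar}
\begin{aligned}
\cS_1:&\ \ \bar\delta=\tfrac12,&
\cB:&\ \ \bar\delta=\tfrac{d-p}{12}\ge\tfrac{d-2}{12},\\
\Xi_1:&\ \ \bar\delta\le-\tfrac{d-3}{6},\quad&
\cW:&\ \ \bar\delta=-\tfrac{d+p}{48}\le-\tfrac{d}{48}.
\end{aligned}
\end{equation}
For vectors with $d=1$, one finds instead $\bar\delta=0$ for $\cB$ and $1/12$ for
$\cW$.

The electroweak fit without the muon lifetime gives
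$G_F=1.16716(39)\times10^{-5}~\text{GeV}^{-2}$~\cite{CHM}, so
$\delta_{e\mu}=(-6.7\pm3.3)\times10^{-4}$. The ratios $g_\tau/g_\mu=1.0016(14)$ and
$g_\tau/g_e=1.0018(14)$ measure $1+\delta_{e\tau}-\delta_{e\mu}$ and
$1+\delta_{\mu\tau}-\delta_{e\mu}$. Their correlation follows from
$g_\mu/g_e=1.0002(11)$~\cite{HFLAV}. Thus $\bar\delta=(4.6\pm9.2)\times10^{-4}$, or
at two standard deviations
\begin{equation}\label{eq:drange}
-1.4\times10^{-3}<\bar\delta<2.3\times10^{-3}.
\end{equation}

The column ``Any'' of Tab.~\ref{tab:bounds} shows the stronger of the limits from
Eqs.~\eqref{eq:LEP} and \eqref{eq:drange}. These use published intervals and are
not a global fit. They must cover the least constrained alignment, so they are
weaker than limits obtained in a fixed basis. As a check on how much is lost,
take $\Xi_1$ with $P=P_D$ in the mass basis. It causes no cLFV and no shift
$\delta_{ij}$, and the same inputs give $3.2$~TeV. The general limit for triplets
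is $2.4$~TeV.

\begin{table}[t]
\centering
\setlength{\tabcolsep}{6pt}
\begin{tabular}{ccccc}
\toprule
Field & $d$ & Any & Triality & Random\\
\midrule
$\cS_1$ & 3 & 3.6 & -- & --\\
\midrule
$\Xi_1$ & 1 & 1.4 & 9.9 & 91\\
 & 2 & 2.0 & 10.3 & 102\\
 & $3_{\bm n}$ & 2.4 & 10.3 & 105\\
 & 5 & 3.8 & 9.9 & 91\\
 & 6 & 4.7 & -- & --\\
\midrule
$\cB\ (\cW)$ & 1 & 1.4 (1.5) & -- & --\\
 & 2 & 1.0 (1.3) & 7.3 & 74\\
 & $3_\alpha$ & 1.5 (1.6) & 7.3, 8.6 & 79\\
 & 4 & 2.1 (1.9) & 7.3 & 80\\
 & 5 & 2.6 (2.1) & 8.6 & 79\\
 & 6 & 3.0 (2.3) & 7.3 & 74\\
 & 8 & 3.6 (2.7) & -- & --\\
\bottomrule
\end{tabular}
\caption{Lower limits on $M/y$ or $M/g$ in TeV, normalized as in
Eq.~\eqref{eq:norm}. ``Any'' holds for every group and alignment. ``Triality''
refers to $(e,\mu,\tau)=(f_0,f_1,f_2)$, with $\bm n=\pm\bm m_3$ and
$\alpha=0,\pi/2$. ``Random'' is a benchmark from the average $\mu\to3e$ rate. For
$\cW$, halve the last two columns.}
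\label{tab:bounds}
\end{table}

\subsubsection{Charged lepton flavor violation}

A left-handed vector operator with coefficient $c$ gives a three-body rate
$|c|^2v^4/4$ in units of the $e\nu\bar\nu$ rate, and twice this if two final
leptons are identical~\cite{KO}. In these two cases $c=2S_{ik,jl}$ and
$c=\sqrt2S_{ik,jl}$, respectively. Neglecting final-state masses, $\mu\to3e$ and
all six $\tau\to3\ell$ modes therefore obey
\begin{equation}\label{eq:BR}
\frac{\text{Br}(\ell_j^-\to\ell_i^-\ell_k^-\ell_l^+)}
{\text{Br}(\ell_j\to e\nu\bar\nu)}=v^4|S_{ik,jl}|^2 .
\end{equation}
An eighth amplitude is probed by muonium conversion, which requires
$|S_{ee,\mu\mu}|<(3.2~\text{TeV})^{-2}$~\cite{Willmann,HS}. Two examples show how
strongly the resulting limits depend on the alignment.

\textbf{Triality alignment.} Eq.~\eqref{eq:CS} commutes with $X\otimes X$. So every
direction conserves triality when $(e,\mu,\tau)=(f_0,f_1,f_2)$. This covers the
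$A_4$ and $A_5$ bases of Ref.~\cite{Palavric}. The only off-diagonal elements
connect $\ket{f_qf_q}$ to the symmetrized state of the other two flavors. These
two states are
\begin{equation*}
\tfrac13\textstyle\sum_j\omega^{2qj}\big(\ket{jj}+\sqrt2\ket{\hat\jmath}\big),\quad
\tfrac13\textstyle\sum_j\omega^{2qj}\big(\sqrt2\ket{jj}-\ket{\hat\jmath}\big),
\end{equation*}
and the matrix element between them is
\begin{equation}
A_q=\tfrac{2\sqrt2}{3}\big[a+\mathrm{Re}(z\omega^{2q})\big]+\tfrac13(2w^*-w).
\end{equation}
We use $\text{Br}(\tau^-\to e^-e^-\mu^+)<1.5\times10^{-8}$~\cite{Belle} and
$\text{Br}(\tau^-\to\mu^-\mu^-e^+)<1.3\times10^{-8}$~\cite{BelleII}. They imply
$|A_0|<(14.5~\text{TeV})^{-2}$ and $|A_1|<(15.0~\text{TeV})^{-2}$, which gives the
column ``Triality''. For the $A_4$ vector triplet with $\alpha=\pi/6$, both
amplitudes vanish.

\textbf{Random alignment.} By the sum rules, $S-s$ lies in the $\bm{27}$ of
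$\bm6\otimes\bar{\bm6}=\bm1\oplus\bm8\oplus\bm{27}$. Its squared norm is
$6(a^2+|z|^2+|w|^2)$. The operator $\ket{e\mu}\bra{ee}$ has overlap $\sqrt2$ with
the generator $E_{\mu e}$, whose squared norm on the sextet is $5$. Its
$\bm{27}$ component thus has squared norm $3/5$. Averaging over alignments with
the Haar measure, Schur orthogonality gives the product of the two squared norms
divided by $27$:
\begin{equation}
\langle|S_{ee,e\mu}|^2\rangle=\tfrac2{15}\big(a^2+|z|^2+|w|^2\big).
\end{equation}
With $\text{Br}(\mu\to3e)<10^{-12}$~\cite{SINDRUM}, this gives the column
``Random''.

A non-universal mediator near its limit in the column ``Any'' must therefore have
a special alignment. The next theorem determines how much can be hidden in this
way. Define $\kappa=\max_k|\bm n\cdot\bm m_k|$, so that $\kappa<1$ unless $\bm n$
is one of the eight vectors $\pm\bm m_k$.

\begin{theorem}\label{th:lfv}
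At tree level the following hold.

(a) All six $\tau\to3\ell$ amplitudes vanish if and only if $C$ is invariant under
$\ell_\tau\to-\ell_\tau$.

(b) Let $S=s+\lambda\,\bm n\cdot\bm\Gamma$ with $\kappa<1$. This is the case for
$\Xi_1\sim3_{\bm n}$ with $\bm n\ne\pm\bm m_k$, and for $\cB,\cW\sim4$. In every
alignment in which $\mu\to3e$ and all $\tau\to3\ell$ amplitudes vanish,
\begin{equation}\label{eq:muonium}
|S_{ee,\mu\mu}|\ge\frac{|\lambda|}3\sqrt{(1-\kappa)(4-\kappa)}>0 .
\end{equation}

(c) Every other direction in Tab.~\ref{tab:dir} has an alignment in which all
eight amplitudes vanish.
\end{theorem}

\begin{proof}
(a) Eight matrix elements connect the even states $ee,\mu\mu,e\mu,\tau\tau$ to the
odd states $e\tau,\mu\tau$. Six are the $\tau$ decay amplitudes. By
Eq.~\eqref{eq:sr2}, the other two are
$S_{e\tau,\tau\tau}=-S_{ee,e\tau}-S_{e\mu,\mu\tau}/\sqrt2$ and its image under
$e\leftrightarrow\mu$.

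(b) Put $K=\bm n\cdot\bm\Gamma$. It is traceless, satisfies $K^2=1$, and obeys the
sum rules with $s=0$. We first show that every unit vector $u$ satisfies
\begin{equation}\label{eq:kappa}
|\bra{uu}K\ket{uu}|\le\kappa .
\end{equation}
Let $\bm b=\bra{uu}\bm\Gamma\ket{uu}$. In the basis where $P_{\bm m_k}=P_D$, we
have $\bm m_k\cdot\bm b=2\sum_j|u_j|^4-1\ge-1/3$. These four inequalities place
$\bm b$ in the tetrahedron with vertices $\bm m_k$, which proves
Eq.~\eqref{eq:kappa}.

Write $k_i=K_{ii,ii}$, $x=K_{ee,\mu\mu}$ and $r=K_{\mu\mu,e\mu}$. By (a), $K$ splits
into an odd and an even block. The odd block is a $2\times2$ involution, with trace
$-2k_\tau$ by Eq.~\eqref{eq:sr1}. Since $|k_\tau|\le\kappa<1$, this trace vanishes
and $k_\tau=0$. The sum rules now give $K_{e\tau,e\tau}=k_\mu-k_e$ and
$|K_{e\tau,\mu\tau}|=\sqrt2|r|$. The rows of $K$ have unit norm, so
\begin{equation}\label{eq:r}
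2|r|^2=1-(k_\mu-k_e)^2 .
\end{equation}

The even block is a traceless involution. Because $k_\tau=0$, it exchanges
$\ket{\tau\tau}$ with a unit vector $\psi$ in the span of $ee,\mu\mu,e\mu$. Its
submatrix on that span is
\begin{equation}
B=\begin{pmatrix}k_e&x&0\\x^*&k_\mu&r\\0&r^*&-k_e-k_\mu\end{pmatrix}.
\end{equation}
This matrix annihilates $\psi$ and agrees with $K$ on the vectors orthogonal to
$\psi$. Its eigenvalues are therefore $0$ and $\pm1$. Using Eq.~\eqref{eq:r}, the
conditions $\Tr B^2=2$ and $\det B=0$ become
\begin{align}
2|x|^2&=1-k_e^2-k_\mu^2-4k_ek_\mu,\\
0&=k_\mu\big[1-(3k_e+k_\mu)^2\big].
\end{align}
If $k_\mu=0$, then $|x|^2=(1-k_e^2)/2$. If $3k_e+k_\mu=\pm1$, then
$|x|^2=(1\mp k_\mu)(4\mp k_\mu)/9$. By Eq.~\eqref{eq:kappa}, both values are at
least $(1-\kappa)(4-\kappa)/9$.

(c) If $z=w=0$, then $S$ is diagonal in the basis of Tab.~\ref{tab:dir}. After a
change of basis, this includes all $\bm n=\pm\bm m_k$.

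The directions $\Xi_1\sim1,5$ and $\cB,\cW\sim3_\alpha,5$ have $w=0$ and
$|z|=2|a|$. Choose $\tau=\ket2$, so that the $\tau$ decays vanish by (a). On the
symmetric square of $\tau^\perp$, the submatrix of $S-s$ has eigenvalues $a\pm|z|$
and $-a$, two of which coincide. Every two-dimensional space of binary quadratic
forms contains a nonzero square, because its discriminant has a zero. Choose
$\ket{ee}$ to be such a square in the degenerate eigenspace. Then
$S_{ee,e\mu}=S_{ee,\mu\mu}=0$.

For $\Xi_1\sim2$, take $e\propto(1,1,1)$ and $\tau\propto(0,1,-1)$. Reversing the
sign of $\tau$ is a transposition of axes, which preserves $P$. Also, $\ket{ee}$ is
orthogonal to $\Phi_1$ and $\Phi_2$, so $S\ket{ee}=0$.
\end{proof}

For the quartet $\cB$, we have $\kappa=1/\sqrt3$ and
$|\lambda|=g^2/(2\sqrt3M^2)$. Eq.~\eqref{eq:muonium} becomes
$|S_{ee,\mu\mu}|\ge0.115\,g^2/M^2$. At present this requires $M/g\gtrsim1.1$~TeV,
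which is below the limit in Tab.~\ref{tab:bounds}. The proposed MACE experiment
aims to lower the limit on the conversion probability from $8.3\times10^{-11}$ to
about $10^{-13}$~\cite{EP}. By simple rescaling, it would test all these
alignments up to about $6$~TeV.

\section{Conclusion and outlook}
\label{sec:concl}

We have classified the four-lepton directions for every flavor group with the
lepton doublets in an irreducible triplet. There are twenty types, and only the
three types of triplet $\Xi_1$, $\cB$ and $\cW$ carry continuous parameters.
Choosing another group cannot produce a further direction of $\cO_{\ell\ell}$.

Irreducibility also gives sum rules, and these lead to TeV-scale limits that need
no assumption about the mass basis. The cLFV limits, by contrast, range from about
$100$~TeV to none as the alignment varies. Generic scalar triplets of $\Delta(27)$
and the vector quartets are the only directions that must contribute at tree level
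to one of the eight cLFV processes considered.

Three extensions are left open. One is to classify $\cO_{\ell e}$ when the
right-handed leptons also form a triplet. Another is to include symmetry breaking,
in particular the loop-induced $\mu\to e$ transitions that lepton masses can
generate in the alignments of Theorem~\ref{th:lfv}(c). The third is a global fit
profiled over the alignment, which could sharpen Tab.~\ref{tab:bounds}.

\begin{thebibliography}{99}
\bibitem{Warsaw} B.~Grzadkowski, M.~Iskrzy\'nski, M.~Misiak and J.~Rosiek,
JHEP \textbf{10} (2010) 085, arXiv:1008.4884.
\bibitem{deBlas} J.~de Blas, J.~C.~Criado, M.~P\'erez-Victoria and J.~Santiago,
JHEP \textbf{03} (2018) 109, arXiv:1711.10391.
\bibitem{Greljo} A.~Greljo and A.~Palavri\'c, arXiv:2305.08898.
\bibitem{Palavric} A.~Palavri\'c, \emph{Discrete Leptonic Flavor Symmetries: UV
Mediators and Phenomenology}, arXiv:2408.16044.
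\bibitem{Moreno} A.~Moreno-S\'anchez and A.~Palavri\'c, arXiv:2505.01535.
\bibitem{Kang} L.-J.~Kang, H.~Sun and J.-H.~Yu, arXiv:2601.23060.
\bibitem{Calibbi} L.~Calibbi, C.~Hagedorn, M.~A.~Schmidt and J.~Vandeleur,
arXiv:2505.24350.
\bibitem{Darme} L.~Darm\'e, N.~Fardeau, F.~Mahmoudi and M.~Palmiotto,
arXiv:2606.14689.
\bibitem{IV} I.~P.~Ivanov and E.~Vdovin, Eur. Phys. J. C \textbf{73} (2013) 2309,
arXiv:1210.6553.
\bibitem{VI} I.~de Medeiros Varzielas and I.~P.~Ivanov, arXiv:1903.11110.
\bibitem{AD} M.~Artebani and I.~Dolgachev, Enseign. Math. \textbf{55} (2009) 235,
arXiv:math/0611590.
\bibitem{LNR} C.~Luhn, S.~Nasri and P.~Ramond, J. Math. Phys. \textbf{48} (2007)
123519, arXiv:0709.1447.
\bibitem{FHLM} F.~Feruglio, C.~Hagedorn, Y.~Lin and L.~Merlo, arXiv:0807.3160.
\bibitem{Ma} E.~Ma, Phys. Rev. D \textbf{82} (2010) 037301, arXiv:1006.3524.
\bibitem{LEP} S.~Schael \emph{et al.}, Phys. Rept. \textbf{532} (2013) 119,
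arXiv:1302.3415.
\bibitem{CHM} A.~Crivellin, M.~Hoferichter and C.~A.~Manzari, arXiv:2102.02825.
\bibitem{HFLAV} S.~Banerjee \emph{et al.} (HFLAV), arXiv:2411.18639.
\bibitem{KO} Y.~Kuno and Y.~Okada, Rev. Mod. Phys. \textbf{73} (2001) 151,
arXiv:hep-ph/9909265.
\bibitem{Willmann} L.~Willmann \emph{et al.}, Phys. Rev. Lett. \textbf{82} (1999) 49.
\bibitem{HS} J.~Heeck and M.~Sokhashvili, arXiv:2401.09580.
\bibitem{Belle} K.~Hayasaka \emph{et al.}, Phys. Lett. B \textbf{687} (2010) 139,
arXiv:1001.3221.
\bibitem{BelleII} V.~Prasad (for the Belle~II Collaboration), arXiv:2609.32531.
\bibitem{SINDRUM} U.~Bellgardt \emph{et al.}, Nucl. Phys. B \textbf{299} (1988) 1.
\bibitem{EP} B.~Echenard and A.~A.~Petrov, arXiv:2602.12442.
\end{thebibliography}

\end{document}
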